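\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\X}{\mathrm{X}}
\newcommand{\mas}{~\mathrm{mas~cty^{-1}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{How large is the general relativistic third-body precession of Mercury? A calculation to all multipole orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to Will, the other planets add about $0.22$ milliarcseconds per century ($\mathrm{mas~cty^{-1}}$) to the relativistic perihelion advance of Mercury. His calculation and its later generalizations keep only the first powers of the ratio $\alpha$ of the semimajor axes, which is $0.54$ for Venus. We obtain the first post-Newtonian (1pN) secular interaction of two planets, to first order in each mass, without expanding in $\alpha$, in the eccentricities or in the inclinations. It includes both direct and mixed effects, and its lowest terms reproduce the published quadrupole results. For a circular coplanar perturber, we express the perihelion precession through the observable mean motions, to all orders in $\alpha$ and in the eccentricity. In this model the relativistic third-body precession of Mercury is $0.059\mas$, and the direct accelerations alone give $0.008\mas$. We recover Will's formula exactly, and show that most of its size comes from the choice of orbital parameters. We also find that the bias due to the orientation of the Sun's spin axis is $0.011\mas$, sixteen times less than previously estimated. The third-body precession is nevertheless no larger than the error left by the solar quadrupole moment at the accuracy forecast for BepiColombo.
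\end{abstract}

\noindent\textit{Keywords:} relativity and gravitation; celestial mechanics; experimental tests of gravitational theories; ephemerides

\section{Introduction}

Will (2018a) pointed out that the 1pN equations of motion couple the field of the Sun to that of the other planets, and that this changes the precession of Mercury's longitude of perihelion $\varpi$. For a distant body X on a circular coplanar orbit, he found the advance per orbit
\begin{equation}
\Delta\varpi=\frac{6\pi\mu}{c^2p}+\frac{3\pi}{2}\frac{m_\X}{M}\alpha^3\eta\left[1+\eps\,\frac{28+47e^2}{2\eta^4}\right]+4\pi\eps\,\frac{m_\X}{M}\alpha^{5/2},
\label{will}
\end{equation}
where $\eps=\mu/(c^2a)$ and $\eta=\sqrt{1-e^2}$; see Appendix~\ref{not} for the notation. Summed from Venus to Saturn, the two terms proportional to $\eps m_\X$ give $0.16\mas$ and $0.06\mas$.

Iorio (2018) separated the \emph{direct} effect of the 1pN third-body accelerations from the \emph{mixed} effect of the Sun's 1pN acceleration acting together with the Newtonian pull of X. He obtained $0.15\mas$ for the former, did not calculate the latter, and argued that the uncertainties in the Sun's angular momentum and spin axis would hide both from BepiColombo. See also Iorio (2019).

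Since then, these cross terms have been worked out for hierarchical triples with arbitrary masses and orientations (Lim \& Rodriguez 2020; Kuntz et al.\ 2023). Arakida (2026a,b) resolved the disagreements between those two works, gave a canonical theory, and stressed that the rates depend on the definition of the mean elements. Will (2026) rederived the quadrupole cross terms in averaged osculating elements and discussed their consequences for Mercury. All these treatments expand in $\alpha$ and stop at relative order $\alpha^4$ or earlier. In planetary theory, the relativistic Laplace--Lagrange equations add only the Sun's 1pN term to the Newtonian interaction (Adams \& Laughlin 2006; Sansottera et al.\ 2014). Numerical ephemerides can contain the cross terms implicitly, and relativistic perturbations have long been included in semi-analytical solutions (Lestrade \& Bretagnon 1982). We know of no formula for the secular cross terms at finite $\alpha$.

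Here we supply such a formula for planetary masses. The method is to average the mutual interaction over the relativistic orbits around the Sun, instead of over Keplerian ellipses, so that the mixed effects appear in a first-order calculation. Its ingredients are known: the 1pN orbit and its action variables (Damour \& Deruelle 1985; Damour \& Sch\"afer 1988), and the averaging of a tide over geodesics (Yang \& Casals 2017). To remove the dependence on the coordinates we use frequencies as parameters, as is done in the two-body problem (Damour 2010; Barack \& Sago 2011).

\section{Our analysis}

\subsection{The secular Hamiltonian}

Consider point masses $m_i\ll M$ on non-intersecting orbits, away from mean-motion resonances. We keep the parameterized post-Newtonian (PPN) parameters $\beta,\gamma$, neglect the self-gravity of the bodies, and set
\begin{equation}
\sigma=1+\gamma,\qquad \kappa=2+2\gamma-\beta .
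\end{equation}
In general relativity $\sigma=2$ and $\kappa=3$. Let $J$ be the angular momentum of a planet per unit mass, and $L-J$ its radial action per unit mass, in the 1pN field of the Sun. We \emph{define} its elements by
\begin{equation}
a=L^2/\mu,\qquad \eta=\sqrt{1-e^2}=J/L .
\label{elements}
\end{equation}

Appendix~\ref{ham} shows that the secular Hamiltonian is $\sum_i m_iE_i+\sum_{i<j}K_{ij}$, with
\begin{align}
E_i&=-\frac{\mu}{2a_i}+\frac{\mu\eps_i}{a_i}\left(\sigma-\frac18-\frac{\kappa}{\eta_i}\right),\label{energy}\\
K_{12}&=-Gm_1m_2\left[W+\eps_1T_1+\eps_2T_2-\frac{2\sigma}{c^2}N-\frac{(2\beta-1)\mu}{c^2a_1a_2}\right],\label{K}\\
T_i&=\left(\sigma-\frac{2\kappa}{\eta_i}\right)a_i\frac{\partial W}{\partial a_i}+\frac{\kappa e_i}{1+\eta_i}\frac{\partial W}{\partial e_i}-\left(3\gamma+\frac52\right)W+2\kappa W_i+\frac{\kappa}{\eta_i^2}V_i .\label{T}
\end{align}
Here $\Delta=|\bs r_1-\bs r_2|$, and
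\begin{equation}
W=\av{\frac1\Delta},\quad W_i=\av{\frac{a_i}{r_i\Delta}},\quad V_i=\av{(f_i-\ell_i)\frac{\partial}{\partial\omega_i}\frac1\Delta},\quad N=\av{\frac{\bs v_1\cdot\bs v_2}{\Delta}}
\label{averages}
\end{equation}
are averages over the mean anomalies $\ell_1,\ell_2$ of two \emph{Keplerian} ellipses with the elements (\ref{elements}). Thus $W$ is the classical interaction of two Gauss rings, and $N$ is proportional to the mutual inductance of the two orbits regarded as current loops.

We have dropped terms of order $c^{-4}$, terms cubic in the planetary masses, and the mass-ratio corrections of each Sun--planet two-body problem. As usual in secular theory, the expansion in the masses is formal. Equations~(\ref{K})--(\ref{averages}) are exact in $\alpha$, in both eccentricities and in the orientations. Appendix~\ref{multi} reduces every multipole to a finite sum and gives the 1pN Laplace--Lagrange coefficients in closed form. It also checks the result against the Nordtvedt effect and against the electric and magnetic quadrupole terms of Kuntz et al.\ (2023) and Arakida (2026b).

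\subsection{The perihelion precession}

From now on $\beta=\gamma=1$. Take a test particle inside the circular, coplanar, prograde orbit of X, with $\alpha(1+e)<1$. In the Newtonian and Einstein precessions, redefining $a$ by terms of relative order $\eps$ or $m_\X/M$ produces changes as large as the effect we seek. A figure for the third-body precession therefore has a meaning only when one says what is held fixed.

We use the sidereal mean motions $n,n_\X$, and put
\begin{equation}
\bar a=(\mu/n^2)^{1/3},\qquad \bar\alpha=(n_\X/n)^{2/3},\qquad \bar\eps=(\mu n/c^3)^{2/3}.
\end{equation}
Now $n$, $n_\X$ and $\dot\varpi$ are the fundamental frequencies of the motion, and $e$ is fixed by action integrals. The relation among them is the same in all coordinate systems that share the asymptotic time and non-rotating axes. Appendix~\ref{prec} shows that, up to $\mathcal O(m_\X^2)$ and $\mathcal O(c^{-4})$,
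\begin{align}
\dot\varpi&=\frac{3n\bar\eps}{\eta^2}+n\frac{m_\X}{M}\sum_{k~\mathrm{even}}c_kZ_k\bar\alpha^{k+1}+\dot\varpi_{\rm 3b},\label{total}\\
\dot\varpi_{\rm 3b}&=n\bar\eps\frac{m_\X}{M}\left\{\sum_{k~\mathrm{even}}c_k\left[\mathcal E_k+\left(k+\frac32\right)\bar\alpha Z_k\right]\bar\alpha^{k+1}+\sum_{k~\mathrm{odd}}c_k\mathcal B_k\bar\alpha^{k+3/2}\right\}.\label{main}
\end{align}
The first two terms of Equation~(\ref{total}) are the Einstein and Newtonian precessions at the observed mean motions. The sums start at $k=2$ and $k=1$. In terms of the Legendre polynomials $P_k$, we have $c_k=[P_k(0)]^2$ for even $k$, $c_k=kc_{k-1}/(k+1)$ for odd $k$, and
\begin{align}
X_k&=\eta^{k+1}P_{k+1}(1/\eta),\qquad Z_k=-\frac{dX_k}{d\eta}=\eta^kP_k'(1/\eta),\label{XZ}\\
\mathcal E_k&=\frac{4kX_k}{\eta^2}+\left[\frac{2k-3}{\eta^2}+\frac2\eta-3(k+1)\right]Z_k-\frac{3(1-\eta)}{\eta}\frac{dZ_k}{d\eta}+6Z_{k-1},\label{Ek}\\
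\mathcal B_k&=4\left(X_{k-1}-\eta Z_{k-1}\right).\label{Bk}
\end{align}
The coefficients grow at most as a power of $k$ times $(1+e)^k$, so the series converge. For $e\to0$ they sum to Laplace coefficients. With $D=\bar\alpha\,d/d\bar\alpha$,
\begin{equation}
\begin{split}
\dot\varpi_{\rm 3b}=\frac{n\bar\eps\bar\alpha}{4}\frac{m_\X}{M}\Big\{&\Big[\bar\alpha\big(D+\tfrac32\big)D(D+1)-D(D^2-D+2)\Big]b^{(0)}_{1/2}\\
&-4\bar\alpha^{1/2}(D-2)(D+1)\,b^{(1)}_{1/2}\Big\}.
\end{split}
\end{equation}

The $k=1$ term of Equation~(\ref{main}) is the last term of Equation~(\ref{will}). The quadrupole coefficient is
\begin{equation}
\mathcal E_2=\frac{20}{\eta^2}-\frac6\eta+3-21\eta .
\end{equation}
For $e\to0$ it multiplies the Newtonian quadrupole precession by $1-\frac43\eps$, whereas Equation~(\ref{will}) has $1+14\eps$. The two are consistent. Appendix~\ref{recover} derives Will's factor $28+47e^2$ from our Hamiltonian, and at $e=0$
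\begin{equation}
14=-\frac43+6+\frac{28}{3}.
\label{split}
\end{equation}
The $6$ arises from counting the advance per anomalistic instead of per sidereal period. The $28/3$ arises from using the mean osculating semilatus rectum instead of $\bar a$.

One may also ask what is missed by a model, in harmonic coordinates, that contains only the Newtonian $N$-body forces and the Sun's Schwarzschild acceleration. This is the direct precession, which we find in Appendix~\ref{direct} to be
\begin{equation}
\dot\varpi_{\rm dir}=n\eps\frac{m_\X}{M}\left\{\sum_{k~\mathrm{even}}c_k\left[\left(\frac\alpha2-1\right)Z_k-\frac{2k+4}{k-1}Z_{k-1}\right]\alpha^{k+1}+\sum_{k~\mathrm{odd}}c_k\mathcal B_k\alpha^{k+3/2}\right\}.
\label{dir}
\end{equation}
Its quadrupole term, without the $\alpha/2$, gives $-11\pi Gm_\X a^2\eta/(2c^2a_\X^3)$ per orbit. This is the sum of the two coplanar shifts in Appendix~B of Iorio (2018). His total of $0.15\mas$ rests instead on an expression for inclined orbits with poles $e^{-4}$ and $e^{-2}$. Such poles cannot occur: the Gauss equation for $\varpi$ is linear in the acceleration, with coefficients at most of order $e^{-1}$, and the acceleration is bounded as $e\to0$.

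\subsection{Mercury and BepiColombo}

For Mercury, $e=0.20563$ and $n\bar\eps=13721\mas$. Summing the series for the planets from Venus to Saturn (Tables~\ref{tab1} and~\ref{tab2}) gives
\begin{equation}
\dot\varpi_{\rm 3b}=0.059\mas,\qquad \dot\varpi_{\rm dir}=0.008\mas .
\label{numbers}
\end{equation}
The higher multipoles are essential. For Venus, the quadrupole supplies only $23\%$ of the $\mathcal E_k$ series, and the terms with $k\geq3$ halve the gravitomagnetic precession. The direct total would be $0.028\mas$ if only its leading electric and gravitomagnetic terms were kept.

Setting $e=0$, which removes any dependence on how the eccentricity is defined, gives $\dot\varpi_{\rm 3b}=0.051\mas$. The mutual inclinations and the eccentricities of the perturbers are contained in Equation~(\ref{K}), but we have not included them in Equation~(\ref{numbers}). For comparison, the same circular coplanar model gives $556''~\mathrm{cty}^{-1}$ for the Newtonian precession, against the actual $532''~\mathrm{cty}^{-1}$ (Park et al.\ 2017).

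We turn to the competing effects. The averaged disturbing function of the Sun's oblateness is $\mu J_2R^2[3(\hat{\bs S}\cdot\hat{\bs n})^2-1]/(4a^3\eta^3)$. Since $\partial\hat{\bs n}/\partial I=-\hat{\bs m}$, the Lagrange equation
\[
\dot\varpi=\frac{\eta}{na^2e}\frac{\partial\mathcal R}{\partial e}+\frac{\tan(I/2)}{na^2\eta}\frac{\partial\mathcal R}{\partial I}
\]
for a disturbing function $\mathcal R$ yields
\begin{equation}
\dot\varpi_{J_2}=\frac{3nJ_2R^2}{4p^2}\left[3(\hat{\bs S}\cdot\hat{\bs n})^2-1-2\tan\frac I2\,(\hat{\bs S}\cdot\hat{\bs n})(\hat{\bs S}\cdot\hat{\bs m})\right].
\label{J2}
\end{equation}
Equation~(7) of Iorio (2018) has $1-\cot I=-7.14$ in place of $\tan(I/2)=0.0612$.

We adopt his solar parameters, $J_2=2.295\times10^{-7}$, $\Omega_\odot=73.5^\circ\pm1^\circ$ and $i_\odot=7.155^\circ\pm0.002^\circ$, with $I=7.005^\circ$ and $\Omega=48.33^\circ$ for Mercury. The prefactor in Equation~(\ref{J2}) is then $14.57\mas$. The products $\hat{\bs S}\cdot\hat{\bs n}$ and $\hat{\bs S}\cdot\hat{\bs m}$ are $0.99856$ and $0.00912$, and their derivatives with respect to $\Omega_\odot$ are $-0.00646$ and $0.05258$ per radian. The error in $i_\odot$ is negligible. Hence
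\begin{equation}
\dot\varpi_{J_2}=29.0\mas,\qquad \delta\dot\varpi_{J_2}\big|_{\rm axis}=0.011\mas .
\end{equation}
With $1-\cot I$, the same inputs return his values of $31$ and $0.18\mas$. The spin axis thus biases the Lense--Thirring precession of $-2\mas$ by $0.6\%$, not $9\%$.

Table~\ref{tab3} collects the error budget. The forecast error in $J_2$ alone is as large as $\dot\varpi_{\rm 3b}$. The whole effect is mimicked by $\delta J_2=4.6\times10^{-10}$, or by $\delta\beta=-4\times10^{-6}$. Conversely, omitting the direct accelerations would shift a value of $J_2$ inferred from the perihelion rate by only about $6\times10^{-11}$. These statements concern the secular perihelion rate. They do not replace a covariance analysis, in which periodic signatures also enter.

\section{Conclusions}

Equations~(\ref{K})--(\ref{averages}) give the complete secular 1pN interaction of two planets for any non-intersecting, non-resonant orbits. For planetary masses they extend the existing cross-term calculations to all multipole orders. They do not cover comparable masses, for which the hierarchical theories remain necessary.

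At fixed mean motions, circular coplanar planets add $0.059\mas$ to the perihelion advance of Mercury. This is $1.4\times10^{-6}$ of the Einstein precession, and about a quarter of the figure quoted from Equation~(\ref{will}). The direct accelerations give $0.008\mas$ in the same model.

The orientation of the solar spin axis is not a serious obstacle to measuring either this precession or the Lense--Thirring one. The perihelion rate alone will still not reveal the third-body effect at the forecast accuracy of BepiColombo, because the signal does not exceed the error due to the magnitude of $J_2$.

\appendix

\section{Notations and definitions}\label{not}

\begin{description}
\item[$G,\ c$:] Newtonian constant of gravitation and speed of light
\item[$M,\ \mu=GM$:] mass and gravitational parameter of the Sun
\item[$R,\ J_2,\ S_\odot,\ \hat{\bs S}$:] radius, quadrupole moment, angular momentum and spin direction of the Sun
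\item[$i_\odot,\ \Omega_\odot$:] inclination and node of the solar equator on the ecliptic
\item[$m_i,\ \bs r_i,\ \bs v_i$:] mass, heliocentric position and velocity of planet $i$
\item[$a,\ e,\ p=a\eta^2$:] semimajor axis, eccentricity and semilatus rectum
\item[$I,\ \Omega,\ \omega,\ \varpi=\Omega+\omega$:] inclination, node, argument and longitude of perihelion
\item[$\ell,\ f,\ \xi$:] mean, true and eccentric anomalies
\item[$\alpha$:] ratio of the inner to the outer semimajor axis
\item[$\iota$:] mutual inclination of two orbits
\item[$\hat{\bs n}$:] orbit normal, $(\sin I\sin\Omega,\,-\sin I\cos\Omega,\,\cos I)$
\item[$\hat{\bs m}$:] in-plane unit vector normal to the line of nodes, $(-\cos I\sin\Omega,\,\cos I\cos\Omega,\,\sin I)$
\item[$b^{(j)}_{1/2}(\alpha)$:] Laplace coefficient, $\pi^{-1}\int_0^{2\pi}(1-2\alpha\cos\theta+\alpha^2)^{-1/2}\cos j\theta\,d\theta$
\end{description}

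\section{Exact calculation of the secular Hamiltonian}\label{ham}

\subsection{Expansion in the masses}

The $N$-body Lagrangian (see, e.g., Will 2018b) is the Newtonian one plus $\mathcal L_1/c^2$, where
\begin{equation}
\begin{split}
\mathcal L_1={}&\sum_a\frac{m_av_a^4}{8}-\left(\beta-\frac12\right)\sum_am_aU_a^2\\
&+\sum_{a<b}\frac{Gm_am_b}{2r_{ab}}\Big[(2\gamma+1)(v_a^2+v_b^2)-(4\gamma+3)\bs v_a\cdot\bs v_b-(\hat{\bs r}_{ab}\cdot\bs v_a)(\hat{\bs r}_{ab}\cdot\bs v_b)\Big]
\end{split}
\end{equation}
and $U_a=\sum_{b\neq a}Gm_b/r_{ab}$. The 1pN part of the Hamiltonian is $-\mathcal L_1/c^2$, with $\bs v_a$ replaced by $\bs u_a=\bs p_a/m_a$.

At zero total momentum, the heliocentric positions $\bs r_i$ are conjugate to the $\bs p_i$, and the Sun has $\bs u_0=-\sum_im_i\bs u_i/M$. The terms linear in the planetary masses are $\sum_im_ih(\bs r_i,\bs u_i)$, with
\begin{equation}
h=h_0-\frac1{c^2}\left(\frac{h_0^2}{2}+\frac{2\sigma\mu h_0}{r}+\frac{\kappa\mu^2}{r^2}\right),\qquad h_0=\frac{u^2}{2}-\frac\mu r .
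\label{h}
\end{equation}
The terms in $m_i^2$ belong to the two-body problem. The terms in $m_1m_2$ are $H_{12}+H_{12}^{\rm rec}$, where, with $\hat{\bs\Delta}=(\bs r_1-\bs r_2)/\Delta$,
\begin{align}
\frac{H_{12}}{Gm_1m_2}={}&-\frac1\Delta-\frac{(2\gamma+1)(u_1^2+u_2^2)}{2c^2\Delta}+\frac{(4\gamma+3)\bs u_1\cdot\bs u_2+(\hat{\bs\Delta}\cdot\bs u_1)(\hat{\bs\Delta}\cdot\bs u_2)}{2c^2\Delta}\nonumber\\
&+\frac{(2\beta-1)\mu}{c^2}\left(\frac1{r_1r_2}+\frac1{r_1\Delta}+\frac1{r_2\Delta}\right),\label{H12}\\
\frac{H_{12}^{\rm rec}}{m_1m_2}={}&\frac{\bs u_1\cdot\bs u_2}{M}-\frac{G}{2c^2}\sum_{i=1,2}\frac{(4\gamma+3)\bs u_1\cdot\bs u_2+(\hat{\bs r}_i\cdot\bs u_1)(\hat{\bs r}_i\cdot\bs u_2)}{r_i}.\label{rec}
\end{align}
Equation~(\ref{rec}) accounts for the recoil of the Sun.

We take $\sum_im_ih$ as the unperturbed Hamiltonian and use its action-angle variables. A canonical transformation with a generator of zero mean removes the dependence on $\ell_1,\ell_2$. Its homological equation is solved by iteration in $c^{-2}$, with the usual divisors $j_1n_1+j_2n_2$. Since $h$ depends only on the actions, $K_{12}$ is the mean of $H_{12}+H_{12}^{\rm rec}$ over $\ell_1,\ell_2$, with the other action-angle variables fixed. The next order is cubic in the masses.

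\subsection{The unperturbed motion}

Write $u^2=u_r^2+J^2/r^2$. To order $c^{-2}$, the equation $h=E$ becomes
\begin{equation}
\frac{u_r^2}{2}+\frac{J'^2}{2r^2}-\frac{\mu'}{r}=E',\qquad
E'=E+\frac{E^2}{2c^2},\quad \mu'=\mu\left(1+\frac{2\sigma E}{c^2}\right),\quad J'^2=J^2-\frac{2\kappa\mu^2}{c^2}.
\end{equation}
This is a radial Kepler problem. Its radial action is $L'-J'$, where $L'=\mu'/\sqrt{-2E'}$. Equating it to $L-J$ gives $L'=L(1-\kappa\eps/\eta)$, and hence Equation~(\ref{energy}). The auxiliary Kepler ellipse has $a'=L'^2/\mu'$ and $\sqrt{1-e'^2}=J'/L'$, that is,
\begin{equation}
a'=a\left[1+\left(\sigma-\frac{2\kappa}{\eta}\right)\eps\right],\qquad e'=e\left[1+\frac{\kappa\eps}{1+\eta}\right].
\label{aux}
\end{equation}

Let $\theta$ be the argument of latitude. Hamilton's equations give $\dot r=\rho u_r$ and $\dot\theta=\rho J/r^2$, with
\begin{equation}
\rho=\frac{\partial h}{\partial h_0}=1+\frac\eps2-2\sigma\eps\frac ar .
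\label{rho}
\end{equation}
In the time $\int\rho\,dt$, the radial motion is therefore that of the auxiliary ellipse. If $f$ and $\ell'$ are its true and mean anomalies, then $d\theta/df=J/J'=1+\kappa\eps/\eta^2$.

The canonical angles $\ell$ and $\omega$ advance uniformly in $t$. At pericentre, where the radial part of the generating function vanishes, $\ell=0$ and $\omega=\theta$. Using $\av{a/r}=1$ to normalize $\ell$, we find
\begin{equation}
d\ell=\left[1+2\sigma\eps\left(\frac ar-1\right)\right]d\ell',\qquad \theta=\omega+f+\frac{\kappa\eps}{\eta^2}(f-\ell).
\label{angles}
\end{equation}
The orbital plane is fixed.

\subsection{The average}

By Equations~(\ref{aux}) and (\ref{angles}), the mean of $1/\Delta$ over the two relativistic orbits is
\begin{equation}
W+\sum_{i=1,2}\eps_i\left[\left(\sigma-\frac{2\kappa}{\eta_i}\right)a_i\frac{\partial W}{\partial a_i}+\frac{\kappa e_i}{1+\eta_i}\frac{\partial W}{\partial e_i}+2\sigma(W_i-W)+\frac{\kappa}{\eta_i^2}V_i\right].
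\label{meanW}
\end{equation}
The other terms of Equation~(\ref{H12}) already contain $c^{-2}$, and can be averaged over Keplerian ellipses.

With $u_i^2=\mu(2/r_i-1/a_i)$, the terms in $u_i^2/\Delta$ and $1/(r_i\Delta)$ give
\begin{equation}
\eps_i\left[\left(\gamma+\tfrac12\right)W+(2\beta-2\gamma-2)W_i\right].
\label{meanU}
\end{equation}
The term in $1/(r_1r_2)$ gives $(2\beta-1)\mu/(c^2a_1a_2)$. Next,
\[
n_1n_2\frac{\partial^2\Delta}{\partial\ell_1\partial\ell_2}=-\frac{\bs v_1\cdot\bs v_2-(\hat{\bs\Delta}\cdot\bs v_1)(\hat{\bs\Delta}\cdot\bs v_2)}{\Delta}
\]
has zero mean, so the terms bilinear in $\bs u_1,\bs u_2$ give $2\sigma N/c^2$.

Finally, $\av{\bs u_j}$ vanishes on a Keplerian ellipse and is $\mathcal O(c^{-2})$ on the relativistic orbit. Each 1pN term of Equation~(\ref{rec}) contains one such mean as a factor, and the Newtonian term contains two. Thus $\av{H_{12}^{\rm rec}}=\mathcal O(c^{-4})$.

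In the sum over $i$ of expression (\ref{meanU}), minus expression (\ref{meanW}), the coefficient of $\eps_iW_i$ is $2\beta-2\gamma-2-2\sigma=-2\kappa$. Apart from the derivative terms, that of $\eps_iW$ is $\gamma+\frac12+2\sigma=3\gamma+\frac52$. This proves Equations~(\ref{K}) and (\ref{T}).

\section{Explicit forms and comparison with known results}\label{multi}

\subsection{Multipoles}

Suppose $r_1<r_2$ along the whole orbits. Then $1/\Delta=\sum_kr_1^kr_2^{-k-1}P_k(\hat{\bs r}_1\cdot\hat{\bs r}_2)$, and
\[
P_k(\hat{\bs r}_1\cdot\hat{\bs r}_2)=\sum_{|q|,|q'|\le k}C^k_{qq'}\exp[\mathrm i(qf_1+q'f_2)],
\]
where the $C^k_{qq'}$ depend only on the orientations. Define
\[
X^{s,q}=\av{(r/a)^s\cos qf},\qquad Y^{s,q}=\av{(r/a)^s(f-\ell)\sin qf}.
\]
Then
\begin{equation}
W=\sum_{k,q,q'}\frac{a_1^k}{a_2^{k+1}}\,C^k_{qq'}\,X^{k,q}(e_1)\,X^{-k-1,q'}(e_2).
\end{equation}
By Equation~(\ref{T}), $T_i$ is the same sum with the factor $X^{s,q}(e_i)$ replaced by
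\begin{equation}
T^{s,q}=\left[\left(\sigma-\frac{2\kappa}{\eta}\right)s-3\gamma-\frac52+\frac{\kappa e}{1+\eta}\frac{d}{de}\right]X^{s,q}+2\kappa X^{s-1,q}-\frac{\kappa q}{\eta^2}Y^{s,q}.
\label{Tsq}
\end{equation}

The $X^{s,q}$ are the usual Hansen coefficients. The $Y^{s,q}$ that occur are also finite sums. Indeed, $(r/a)^s\sin qf\,d\ell$ is a trigonometric polynomial in $\xi$ times $d\xi$ for $s\ge|q|$, and one in $f$ times $df$ for $s\le-2$. It therefore picks out finitely many terms of the classical series
\[
f-\ell=e\sin\xi+2\sum_{j\ge1}\frac{z^j}{j}\sin j\xi=-2\sum_{j\ge1}(-z)^j\left(\eta+\frac1j\right)\sin jf,\qquad z=\frac{e}{1+\eta}.
\]
The multipoles of $N$ reduce to Hansen coefficients because $\bs v=(na/\eta)\,\hat{\bs n}\times(\hat{\bs r}+\bs e)$, where $\bs e$ is the eccentricity vector.

The lowest multipoles provide three checks.

\emph{Monopole.} The terms of Equation~(\ref{K}) in $\eps_1/a_2$ add up to $Gm_1m_2(\eps_1/a_2)[\frac12+(4\beta-\gamma-3)]$. These are the weight of the binding energy of the inner orbit and its Nordtvedt correction.

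\emph{Dipole.} Since $X^{-2,1}=0$, $X^{-3,1}=e/(2\eta^3)$ and $Y^{-2,1}=e/\eta$, we have $T^{-2,1}=0$ for every $e$. There is no secular electric dipole term.

\emph{Quadrupole.} We have $X^{2,0}=1+\frac32e^2$, $X^{1,0}=1+\frac12e^2$, $X^{2,2}=\frac52e^2$, $X^{1,2}=\frac32e^2$, and
\[
Y^{2,2}=\frac\eta2\left[-\frac52e(e+2z)+(1+e^2)z^2-\frac13ez^3\right].
\]
In general relativity, Equation~(\ref{Tsq}) then gives
\begin{equation}
T^{2,0}=\frac{57}{4}-\frac{30}{\eta}+9\eta-\frac34\eta^2,\qquad
T^{2,2}=-e^2\left[\frac34+\frac{(5-3\eta^2)(5+4\eta)}{2\eta(1+\eta)^2}\right].
\label{quad}
\end{equation}
These equal $8F_0$ and $-8F_2/3$, as they should, where $F_0$ and $F_2$ are the functions in Eq.~(23) of Arakida (2026b) at zero mass ratio. That paper reports that they agree with Kuntz et al.\ (2023). We have not compared term by term with the rates of Will (2026), which refer to different mean elements.

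\subsection{The 1pN Laplace--Lagrange coefficients}

Let $\phi=b^{(0)}_{1/2}/(2a_2)$ and $\psi=b^{(1)}_{1/2}/(2a_2)$. Let $D_i=a_i\partial/\partial a_i$ act on $\phi$ and $\psi$ only, so that $D_1+D_2=-1$. In general relativity, the part of $K_{12}$ quadratic in the eccentricities and inclinations is
\begin{equation}
-\frac{Gm_1m_2}{4}\left[A_1e_1^2+A_2e_2^2+2Ce_1e_2\cos(\varpi_1-\varpi_2)-B\iota^2\right],
\end{equation}
where, for $j\ne i$,
\begin{align}
A_i={}&D_i(D_i+1)\left[1+\eps_j\left(\tfrac12-4D_j\right)\right]\phi-\tfrac12\eps_iD_i(8D_i^2+D_i+41)\phi\nonumber\\
&-4\sqrt{\eps_1\eps_2}\,(D_i-2)(D_i+1)\psi,\\
B={}&D_1(D_1+1)\left\{\left[1+\eps_1\left(\tfrac12-4D_1\right)+\eps_2\left(\tfrac12-4D_2\right)\right]\phi-4\sqrt{\eps_1\eps_2}\,\psi\right\},\\
C={}&(D_1+2)(D_2+2)\left[1+\eps_1(2-4D_1)+\eps_2(2-4D_2)\right]\psi+\frac{4\sqrt{\eps_1\eps_2}}{\alpha}(D_1^2-1)\psi .\label{C}
\end{align}

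To derive them, insert $X^{s,0}\simeq1+s(s+1)e^2/4$, $X^{s,1}\simeq-(s+2)e/2$ and $Y^{s,1}\simeq e$ into Equation~(\ref{Tsq}). This gives
\[
T^{s,0}\simeq\tfrac12-4s-\tfrac18s(8s^2+s+41)e^2,\qquad T^{s,1}\simeq(2-4s)X^{s,1}.
\]
Replacing $s$ by $D_i$ yields the terms coming from $W$ and $T_i$. For tilted circles, the addition theorem multiplies the $k$th multipole of both $W$ and $N$ by $P_k(\cos\iota)\simeq1-k(k+1)\iota^2/4$.

For the remaining terms of $N$, the mean of $\bs v_j/\Delta$ over a circular orbit $j$ is, in its plane, an azimuthal field of magnitude $v_j\psi$. Averaging its product with $\bs v_i$ gives
\begin{equation}
N=v_j\av{J_i\,\psi(r_i)/r_i},
\label{Nring}
\end{equation}
and hence the last term of $A_i$.

To first order in $e_i$, orbit $i$ is a circle displaced by $-a_i\bs e_i$, and $N$ depends only on the shapes of the loops and on their periods. A relative displacement $\bs d$ changes $N$ by $d^2/4$ times its planar Laplacian, which is $v_1v_2(D_1^2-1)\psi/a_1^2$. The cross term in $d^2=|a_1\bs e_1-a_2\bs e_2|^2$ gives the last term of $C$.

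At lowest order in $\alpha$, this last term contributes $-3G\mu m_1m_2a_1^{3/2}a_2^{-7/2}\,\bs e_1\cdot\bs e_2/c^2$ to $K_{12}$. It agrees with the corresponding limit of the magnetic quadrupole term, Eq.~(25) of Arakida (2026b).

\section{Exact calculation of the perihelion precession}\label{prec}

\subsection{The total precession}

For a circular coplanar perturber, only $q=q'=0$ survives in $W$ and $T_i$. The ring potentials are $\phi=a_\X^{-1}\sum_{k~\rm even}c_k(r/a_\X)^k$ and $\psi=a_\X^{-1}\sum_{k~\rm odd}c_k(r/a_\X)^k$. Laplace's integral for the Legendre polynomials gives $X^{k,0}=X_k$, as defined in Equation~(\ref{XZ}). Equation~(\ref{Tsq}) becomes
\begin{equation}
T^{k,0}=\left[\left(2-\frac6\eta\right)k-\frac{11}{2}\right]X_k+\frac{3(1-\eta)}{\eta}Z_k+6X_{k-1}
\label{Tk}
\end{equation}
for the test particle, and $4k+\frac92$ for the perturber.

Using Equation~(\ref{Nring}) and $\eps_\X=\eps\alpha$, the Hamiltonian per unit mass is
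\begin{equation}
\begin{split}
\mathcal H=\frac\mu a\bigg\{&-\frac12+\eps\left(\frac{15}{8}-\frac3\eta\right)-\frac{m_\X}{M}\sum_{k~\rm even}c_k\alpha^{k+1}\left[X_k+\eps T^{k,0}+\eps\alpha\left(4k+\frac92\right)X_k\right]\\
&+4\eps\frac{m_\X}{M}\sum_{k~\rm odd}c_k\alpha^{k+3/2}\eta X_{k-1}\bigg\}.
\end{split}
\label{Hcirc}
\end{equation}
We have omitted the monopole terms. They are independent of $J$ and change $n$ only at order $m_\X/c^2$, so they do not affect what follows.

The frequencies are $\dot\varpi=\partial_J\mathcal H$ and $n=(\partial_L+\partial_J)\mathcal H$. With $n_0=\sqrt{\mu/a^3}$, the first is
\begin{equation}
\begin{split}
\frac{\dot\varpi}{n_0}=\frac{3\eps}{\eta^2}&+\frac{m_\X}{M}\sum_{k~\rm even}c_k\alpha^{k+1}\left[Z_k-\eps\frac{dT^{k,0}}{d\eta}+\eps\alpha\left(4k+\frac92\right)Z_k\right]\\
&+\eps\frac{m_\X}{M}\sum_{k~\rm odd}c_k\alpha^{k+3/2}\mathcal B_k .
\end{split}
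\label{rate}
\end{equation}
The second is needed only to first order in $\eps$ and $m_\X$ separately. From $a/\bar a=(n/n_0)^{2/3}$,
\begin{equation}
\frac{a}{\bar a}=1+\eps\left(\frac2{\eta^2}+\frac6\eta-5\right)-\frac23\frac{m_\X}{M}\sum_{k~\rm even}c_k\alpha^{k+1}\left[2kX_k-(1-\eta)Z_k\right].
\label{abar}
\end{equation}
Likewise $a_\X/\bar a_\X=1+3\eps\alpha$.

At fixed $\eta$, the Einstein term of $\dot\varpi$ is proportional to $a^{-5/2}$, and the $k$th Newtonian term to $a^{k-1/2}a_\X^{-k-1}$. Eliminating $a_\X$ turns $4k+\frac92$ into $k+\frac32$. Eliminating $a$ turns $-dT^{k,0}/d\eta$ into
\begin{equation}
\mathcal E_k=-\frac{dT^{k,0}}{d\eta}+\left(k-\frac12\right)\left(\frac2{\eta^2}+\frac6\eta-5\right)Z_k+\frac{5}{\eta^2}\left[2kX_k-(1-\eta)Z_k\right].
\end{equation}
Inserting Equation~(\ref{Tk}) gives Equation~(\ref{Ek}), which completes the derivation of Equations~(\ref{total}) and (\ref{main}). At $e=0$ we have $X_k=1$ and $Z_k=k(k+1)/2$, so that $\mathcal E_k=-k(k^2-k+2)/2$ and $\mathcal B_k=-2(k-2)(k+1)$.

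\subsection{Recovery of Will's formula}\label{recover}

Keep only $k=2$ in Equation~(\ref{Hcirc}), drop the term in $\eps\alpha$, and put $Q=m_\X\alpha^3/(4M)$. By Equation~(\ref{quad}), the advance per anomalistic period is
\begin{equation}
\frac{\Delta\varpi}{2\pi}=\frac{\partial_J\mathcal H}{\partial_L\mathcal H}=\frac{3\eps}{\eta^2}+3Q\eta+Q\eps(24\eta-45).
\label{anom}
\end{equation}

The osculating semilatus rectum is $p_{\rm o}=\rho^2J^2/\mu$, with $\rho$ from Equation~(\ref{rho}). The osculating eccentricity vector is the complex number $\exp(\mathrm i\theta)[p_{\rm o}/r-1+\mathrm ip_{\rm o}\,d(1/r)/d\theta]$. On the relativistic orbit, $1/r=\mu'(1+e'\cos f)/J'^2$. Averaging both over $f$, the latter after removing the precession factor $\exp[\mathrm i(\theta-f)]$, gives
\begin{equation}
\tilde p=a\eta^2\left[1+\eps\left(1-\frac8{\eta^2}\right)\right],\qquad
\tilde e=e\left[1+\eps\left(\frac{3}{1+\eta}-1-\frac{15}{2\eta^2}\right)\right].
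\end{equation}
The averaged Newtonian tide is a central force, so it does not change $\tilde p$. Its effect on $\tilde e$ enters $\Delta\varpi$ only at order $Q^2$.

The first term of Equation~(\ref{anom}) is $3\mu/(c^2\tilde p)+\mathcal O(c^{-4})$. The second is proportional to $p^3\eta^{-5}$. In terms of $\tilde p$ and $\tilde e$, its relative correction is $\eps$ times
\begin{equation}
\left(8-\frac{15}{\eta}\right)+3\left(\frac{8}{\eta^2}-1\right)+\frac{5e^2}{\eta^2}\left(1+\frac{15}{2\eta^2}-\frac{3}{1+\eta}\right)=\frac{28+47e^2}{2\eta^4}.
\end{equation}
This is Equation~(\ref{will}).

For $e\to0$, the relation $\Delta\varpi/2\pi=\dot\varpi/(n-\dot\varpi)$ contributes $18Q\eps$ to the cross term. The relation $\tilde p=\bar a(1-4\eps-8Q/3)$ contributes $28Q\eps$. Dividing by $3Q\eps$ gives Equation~(\ref{split}).

\subsection{The direct precession}\label{direct}

In harmonic coordinates, $c^2$ times the 1pN acceleration of a test particle is (Poisson \& Will 2014)
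\[
(v^2-4U)\nabla U-(4\bs v\cdot\nabla U+3\partial_tU)\bs v+4\partial_t\bs U-4\bs v\times(\nabla\times\bs U)+\nabla\Psi .
\]
Here $U=\sum_bGm_b/d_b$, $\bs U=\sum_bGm_b\bs v_b/d_b$ and $\Psi=\sum_bGm_b[(\frac32v_b^2-U_b)/d_b+\frac12\partial_t^2d_b]$, where $d_b$ is the distance to body $b$.

Keep the terms linear in $m_\X$, and average over the phase of X at fixed heliocentric position and velocity. The time derivatives drop out, as do the terms linear in the Sun's velocity or acceleration. With $U_0=\mu/r$ and $\Phi=Gm_\X\phi(r)$, there remain the gravitomagnetic force and
\begin{equation}
-4U_0\nabla\Phi-4\Phi\nabla U_0+v^2\nabla\Phi-4(\bs v\cdot\nabla\Phi)\bs v+\frac{\mu}{2a_\X}\nabla\Phi-\frac{Gm_\X}{a_\X}\nabla U_0 .
\label{acc}
\end{equation}
The gravitomagnetic force derives from the Lagrangian $-4\bs U\cdot\bs v/c^2$, and gives the odd series of Equation~(\ref{rate}). The last term of expression (\ref{acc}) only rescales $\mu$.

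The change of time $d\tau=\exp(-4\Phi/c^2)dt$ preserves the shape of the orbit, and replaces $-4(\bs v\cdot\nabla\Phi)\bs v$ by $8\Phi\nabla U_0$. With $v^2=2U_0-\mu/a$, the multipole $\Phi_k\propto r^k$ then acts as a central force with disturbing function
\begin{equation}
\mathcal R_k=\frac{\mu}{c^2}\left[-\frac{2k+4}{k-1}\,\frac1r+\frac1{2a_\X}-\frac1a\right]\Phi_k .
\end{equation}
The rate $\dot\varpi=-L^{-1}\partial_\eta\av{\mathcal R_k}$, summed over $k$, is the even series of Equation~(\ref{dir}).

\section{Tables}

\begin{table}[h]
\centering
\caption{Relativistic third-body precession of Mercury, in $\mathrm{mas~cty^{-1}}$, for circular coplanar perturbers. The columns $\mathcal E$, $Z$ and $\mathcal B$ are the three parts of Equation~(\ref{main}). For Venus the series were summed to $k=20$; the remainder, estimated from the ratio of successive terms, is below $10^{-4}\mas$. The other planets need fewer terms.}\label{tab1}
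\begin{tabular}{lccrrrrr}
\toprule
X & $\bar\alpha$ & $10^6m_\X/M$ & $\mathcal E$ & $Z$ & $\mathcal B$ & $\dot\varpi_{\rm 3b}$ & $\dot\varpi_{\rm dir}$\\
\midrule
Venus & 0.53516 & 2.448 & $-0.0154$ & 0.0208 & 0.0069 & 0.0123 & $-0.0169$\\
Earth+Moon & 0.38710 & 3.040 & $-0.0034$ & 0.0040 & 0.0065 & 0.0071 & $-0.0017$\\
Mars & 0.25406 & 0.323 & $-0.0001$ & 0.0001 & 0.0003 & 0.0003 & 0.0001\\
Jupiter & 0.07440 & 954.8 & $-0.0039$ & 0.0010 & 0.0394 & 0.0366 & 0.0249\\
Saturn & 0.04058 & 285.9 & $-0.0002$ & 0.0000 & 0.0026 & 0.0024 & 0.0019\\
\midrule
Total & & & $-0.0230$ & 0.0259 & 0.0557 & 0.0587 & 0.0082\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[h]
\centering
\caption{The first coefficients of Equation~(\ref{main}) for $e=0.20563$.}\label{tab2}
\begin{tabular}{rrr@{\qquad}rr}
\toprule
$k$ & $c_kZ_k$ & $c_k\mathcal E_k$ & $k$ & $c_k\mathcal B_k$\\
\midrule
2 & 0.734 & $-0.700$ & 1 & 2.000\\
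4 & 1.420 & $-3.085$ & 3 & $-1.357$\\
6 & 2.221 & $-7.985$ & 5 & $-4.062$\\
8 & 3.240 & $-16.29$ & 7 & $-7.107$\\
10 & 4.594 & $-29.59$ & 9 & $-10.92$\\
12 & 6.440 & $-50.40$ & 11 & $-15.95$\\
14 & 8.994 & $-82.64$ & 13 & $-22.81$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[h]
\centering
\caption{Errors in Mercury's perihelion rate, to be compared with $\dot\varpi_{\rm 3b}=0.059\mas$. The input uncertainties are those used by Iorio (2018). The values for $J_2$ are the BepiColombo forecasts of Schettino \& Tommei (2016) and Imperi et al.\ (2018).}\label{tab3}
\begin{tabular}{llc}
\toprule
Source & Uncertainty & Error ($\mathrm{mas~cty^{-1}}$)\\
\midrule
$S_\odot$ & $6\%$ & 0.13\\
$J_2$ & $(4.1\text{--}5.5)\times10^{-10}$ & 0.052--0.070\\
$\gamma$ & $10^{-6}$ & 0.029\\
$\beta$ & $10^{-6}$ & 0.014\\
Spin axis & $1^\circ$ in $\Omega_\odot$ & 0.011\\
\bottomrule
\end{tabular}
\end{table}

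\clearpage
\section*{References}
\begin{flushleft}
Adams F.~C., Laughlin G., 2006, Astrophys. J., 649, 992\\
Arakida H., 2026a, arXiv:2609.36990\\
Arakida H., 2026b, arXiv:2610.14505\\
Barack L., Sago N., 2011, Phys. Rev. D, 83, 084023\\
Damour T., 2010, Phys. Rev. D, 81, 024017\\
Damour T., Deruelle N., 1985, Ann. Inst. H. Poincar\'e A, 43, 107\\
Damour T., Sch\"afer G., 1988, Nuovo Cimento B, 101, 127\\
Imperi L., Iess L., Mariani M.~J., 2018, Icarus, 301, 9\\
Iorio L., 2018, arXiv:1805.08027\\
Iorio L., 2019, arXiv:1908.09670\\
Kuntz A., Serra F., Trincherini E., 2023, Phys. Rev. D, 107, 044011\\
Lestrade J.-F., Bretagnon P., 1982, Astron. Astrophys., 105, 42\\
Lim H., Rodriguez C.~L., 2020, Phys. Rev. D, 102, 064033\\
Park R.~S., Folkner W.~M., Konopliv A.~S., et al., 2017, Astron. J., 153, 121\\
Poisson E., Will C.~M., 2014, Gravity: Newtonian, Post-Newtonian, Relativistic. Cambridge University Press\\
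Sansottera M., Grassi L., Giorgilli A., 2014, Proc. IAU Symp. 310 (arXiv:1510.06523)\\
Schettino G., Tommei G., 2016, Universe, 2, 21\\
Will C.~M., 2018a, Phys. Rev. Lett., 120, 191101\\
Will C.~M., 2018b, Theory and Experiment in Gravitational Physics, 2nd edn. Cambridge University Press\\
Will C.~M., 2026, arXiv:2612.26925\\
Yang H., Casals M., 2017, Phys. Rev. D, 96, 083015
\end{flushleft}

\end{document}
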